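# A short proof that the sl(m|1) link invariants contain the Conway function and Kashaev's invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geer and Patureau-Mirand proved that their multivariable $\mathfrak{sl}(m|1)$ link invariant specializes to the Conway function and to Kashaev's invariant. We deduce both results from one elementary lemma about traces. At the two roots of unity concerned, the lemma reduces the $R$-matrix to the Burau–Gassner matrix and to the $R$-matrix of quantum $\mathfrak{sl}(2)$. The same argument proves their conjecture that the invariant specializes to the Akutsu–Deguchi–Ohtsuki invariant.

## 1. Results

Fix $m\ge2$, and let $L$ be an oriented link with $r$ ordered components. Write $M(q,q_1,\dots,q_r)$ for the invariant $M^0_{\mathfrak{sl}(m|1)}(L)$ of [GP2], and $LG(\tau,q)$ for the Links–Gould invariant $LG^{m|1}(L)$. Let $\nabla_L$ be the Conway function, $\langle L\rangle_N$ Kashaev's invariant, and $ADO_N$ the invariant of [ADO].

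**Theorem.** *Put $\mathrm i=\sqrt{-1}$, $N=m+1$ and $\xi=e^{\mathrm i\pi/N}$. Then*

$$\nabla_L(q_1^m,\dots,q_r^m)=\mathrm i^{\,m-1}M(e^{\mathrm i\pi/m},q_1,\dots,q_r),\tag{A}$$

$$\langle L\rangle_N=LG(\xi,\xi^{-1})=N\,\mathrm i^{-m}M(\xi^{-1},\xi^{-1},\dots,\xi^{-1}),\tag{B}$$

*and, for $\lambda_1,\dots,\lambda_r\in\mathbb C\setminus\mathbb Z$, with the normalization of §5.3,*

$$ADO_N(L)(\lambda_1,\dots,\lambda_r)=M(\xi^{-1},\xi^{\lambda_1},\dots,\xi^{\lambda_r}).\tag{C}$$

**Previous results.** Statements (A) and (B) are the main result of Geer and Patureau-Mirand [GP, Theorems 3 and 5], and (C) is the conjecture that closes their paper. Two complex conjugations in the printed statements need correcting, as the unknot shows: [GP] has $\mathrm i^{m}$ for $\mathrm i^{-m}$ in (B), and $\xi$ for $\xi^{-1}$ in (C).

The one-variable case of (A) is due to De Wit, Ishii and Links [DIL], and the case $m=2$ is in [GP1]. The one-variable case of (C) with $N=3$ was proved by Takenov [T] for closed 5-braids, and in [G+] for all links. I know of no earlier proof of (C) in general, and of no proofs of (A) and (B) in full other than those in [GP].

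Those two proofs use different methods. The proof of (A) verifies a variant of Turaev's axioms for $\nabla$, including a cabling axiom. It needs the decomposition of a tensor square of supermodules, the persistence of that decomposition at a root of unity, and the modified dimensions of the summands. The proof of (B) uses colored HOMFLY-PT polynomials, a quantization of Sergeev's duality, and rank-level duality.

**What is new.** We prove (A) and (B) from a single lemma, without any of these tools, and obtain (C) along the way. The module defining $M$ is a quantum exterior algebra $\bigoplus_k\Lambda^kW$ with $\dim W=m$. We use only ordinary quantum traces for the even subalgebra.

* If $q^2$ has order $m$, then $\Lambda^1W,\dots,\Lambda^{m-1}W$ have quantum dimension zero. Two states per strand survive, and the trace is a determinant.
* If $q^2$ has order $m+1$, then the symmetric square of $W$ has quantum dimension zero. Inside traces $W$ behaves like a line, and the exterior algebra behaves like $\mathbb C[y]/(y^{m+1})$.

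Discarding modules of dimension zero is the standard idea of negligible modules (see [An]), and [DIL, GP] use a related vanishing for supermodules. Both of the algebras above are used to construct $R$-matrices in [GK, KM]. The passage from exterior powers of the Burau matrix to a determinant is classical [KS].

**What is assumed.** We use the definitions of the invariants, which are recalled below, and the standard Hecke relations for one explicit matrix. Like [GP], we use the Murakami–Murakami description of $\langle L\rangle_N$ as a value of the colored Jones polynomial. No result of [GP] is used.

## 2. The invariant as a trace

This section writes the definition of $M$ in coordinates.

### 2.1. Linear algebra

An *object* is a free module of finite rank, graded by *contents* $(n_0,\dots,n_{m-1})\in\mathbb Z^m$, with operators $F_1,\dots,F_{m-1}$. The operator $F_j$ lowers $n_{j-1}$ by one and raises $n_j$ by one. A *morphism* is a linear map that preserves content and commutes with these operators. Every morphism commutes with the diagonal operators

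$$K_j=q^{\,n_{j-1}-n_j},\qquad \kappa=(-1)^{n_0}(-q)^{n_1+\dots+n_{m-1}},\qquad \mu=\prod_{j=0}^{m-1}(-q^{-2j})^{n_j}.$$

On a tensor product, contents add and $F_j$ acts as $F_j\otimes K_j+1\otimes F_j$. For an endomorphism $f$, put $\operatorname{Tr}f=\operatorname{tr}(\mu f)$, and put $\operatorname{qdim}X=\operatorname{Tr}1_X$. This trace is cyclic on morphisms, and $\operatorname{Tr}(f\otimes g)=\operatorname{Tr}f\operatorname{Tr}g$.

Let $W$ have basis $x_0,\dots,x_{m-1}$, whose contents are the unit vectors. Let $F_j$ send $x_{j-1}$ to $x_j$ and kill the other basis vectors. Then

$$S=\operatorname{span}\{x_i\otimes x_i,\ \ x_i\otimes x_j+q\,x_j\otimes x_i\ \ (i<j)\}$$

is a subobject of $W\otimes W$. The quotient of the tensor algebra of $W$ by the ideal generated by $S$ is the quantum exterior algebra $V=\bigoplus_{k=0}^m\Lambda^k$.

A basis of $V$ consists of the products $x_I$, for $I\subset\{0,\dots,m-1\}$, taken in decreasing order of indices. The operator $F_j$ replaces $j-1$ by $j$ in $I$, and gives zero if $j-1\notin I$ or $j\in I$. So $\Lambda^k$ is generated by $x_{k-1}\cdots x_0$ under the $F_j$. Directly from the definition of $\mu$,

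$$\sum_k \operatorname{qdim}(\Lambda^k)\,z^k=\prod_{j=0}^{m-1}(1-q^{-2j}z).\tag{1}$$

For $\mathbf k=(k_1,\dots,k_n)$, write $\Lambda^{\mathbf k}=\Lambda^{k_1}\otimes\dots\otimes\Lambda^{k_n}$ and $|\mathbf k|=\sum k_i$.

### 2.2. The modules and their braiding

We follow the conventions of [GP2] for $U_h\mathfrak{sl}(m|1)$, with $q=e^{h/2}$, but number the simple roots $\alpha_0,\dots,\alpha_{m-1}$ starting from the odd one. The odd positive roots are $\gamma_j=\alpha_0+\dots+\alpha_j$. If $\varpi$ is the fundamental weight dual to $\alpha_0$, then

$$\langle\gamma_i,\gamma_j\rangle=\delta_{ij}-1,\qquad\langle\varpi,\gamma_j\rangle=1,\qquad\langle\rho,\gamma_j\rangle=j,\qquad\langle\varpi,2\rho\rangle=-m .$$

For $a\notin\{0,-1,\dots,1-m\}$, the simple module $V_a$ of highest weight $a\varpi$ is realized on $V$ as follows. The vector $x_I$ has parity $|I|$ and weight $a\varpi-\sum_{j\in I}\gamma_j$. For $j\ge1$, the operator $F_j$ is as above and $E_j$ is its transpose. Finally,

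$$F_0x_I=(-1)^{|I|}x_Ix_0,\qquad K_0x_I=q^{a+|I\setminus\{0\}|}x_I,$$

$$E_0x_I=0,\qquad E_0(x_Ix_0)=(-1)^{|I|}[a+|I|]\,x_I\qquad(0\notin I),$$

where $[z]=(q^z-q^{-z})/(q-q^{-1})$. The defining relations are immediate on this basis; each term of a cubic Serre relation acts as zero.

Put $s=q^a$ and $t=q^b$. Let $R=R(s,t)$ be the braiding $V_a\otimes V_b\to V_b\otimes V_a$ divided by $q^{ab\langle\varpi,\varpi\rangle}$. It is a morphism in the sense of §2.1. Up to the sign $(-1)^{\text{total degree}}$, the coproduct $F_0\otimes K_0+1\otimes F_0$ acts on the super tensor product $V_a\otimes V_b$ as

$$D_t(v\otimes w)=v\otimes wx_0+t\,vx_0\otimes\kappa w .$$

The universal $R$-matrix has the form $(1+\sum\text{raising}\otimes\text{lowering})\,q^{\langle\cdot,\cdot\rangle}$ [GP2, §1.2]. Hence

$$RD_t=D_sR,\qquad R(1\otimes w)=s^{-l}\,w\otimes1\quad(w\in\Lambda^l),\tag{2}$$

and for $|I|=k$ and $|J|=l$, the coefficient of $x_J\otimes x_I$ in $R(x_I\otimes x_J)$ is

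$$(-1)^{kl}q^{|I\cap J|-kl}s^{-l}t^{-k}.\tag{3}$$

The identity $F_jv\otimes K_jw=F_j(v\otimes w)\mp v\otimes F_jw$ shows by induction that $1\otimes V$ generates $V\otimes V$ under $D_t,F_1,\dots,F_{m-1}$, over the ring $\mathbb Z[q^{\pm1},s^{\pm1},t^{\pm1}]$. The same holds for $V\otimes1$. Thus (2) determines $R$, and both $R$ and $R^{-1}$ have entries in this ring. We may therefore specialize $q,s,t$ to any nonzero complex numbers.

### 2.3. The invariant

Present $L$ as an $n$-strand braid $\beta$ closed on the right. Let $(\ell_{ij})$ be the linking matrix for the blackboard framing. Label the $i$th component by $q_i=q^{a_i}$, and let $t_1,\dots,t_n$ be the labels at the bottom of $\beta$.

To a crossing with incoming labels $(s,t)$, assign $R(s,t)$ if it is positive and $R(t,s)^{-1}$ if it is negative. The product is an endomorphism $R(\beta)$ of $V^{\otimes n}$. We use the same notation for other crossing matrices. Let $R(\beta)_{\mathbf k\mathbf k}$ be the diagonal block on $\Lambda^{\mathbf k}$, and set

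$$Z=\sum_{\mathbf k:\ k_1=0}\operatorname{Tr}R(\beta)_{\mathbf k\mathbf k},\qquad u=(t_2\cdots t_n)^{-1}\prod_{i,j}q_i^{\ell_{ij}}.$$

By definition [GP2, Theorem 2 and §2], $M$ is the product of three factors:

* the framing factor $q^{-\sum\ell_{ij}\langle a_i\varpi,\,a_j\varpi+2\rho\rangle}$;
* the factor $\prod_j\bigl(q^{\langle a\varpi+\rho,\gamma_j\rangle}-q^{-\langle a\varpi+\rho,\gamma_j\rangle}\bigr)^{-1}$, where $V_a$ colors the first strand;
* the scalar by which the braid acts on the first strand after the others are closed with the pivot $(-1)^{\text{parity}}q^{2\langle\rho,\cdot\rangle}$.

On a strand labelled $t$, the pivot is $t^{-m}\mu$. Evaluating the scalar on $1\in V$ gives

$$M=\frac{u^mZ}{\prod_{j=0}^{m-1}(t_1q^j-t_1^{-1}q^{-j})}.\tag{4}$$

The invariant $LG(\tau,q)$ is the framing-corrected scalar alone, with all labels equal to $\tau^{-1}$. It is therefore the numerator $u^mZ$ at these labels.

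From now on all parameters are nonzero complex numbers.

## 3. The trace lemma

**Lemma 1.** *Let $X$ be an object that is generated under the $F_j$ by a one-dimensional graded piece, and suppose $\operatorname{qdim}X=0$. If $f$ is a composite of morphisms $P\to X\otimes Y\to P$, then $\operatorname{Tr}f=0$.*

*Proof.* By cyclicity we may assume $P=X\otimes Y$. The partial trace $g=\operatorname{tr}_Y((1\otimes\mu)f)$ preserves content. Multiply the equation

$$f\,(F_j\otimes K_j+1\otimes F_j)=(F_j\otimes K_j+1\otimes F_j)\,f$$

by $1\otimes\mu K_j^{-1}$ and apply $\operatorname{tr}_Y$. Since $\mu K_j^{-1}$ commutes with $F_j$, the terms containing $1\otimes F_j$ cancel, leaving $gF_j=F_jg$. So $g$ is a scalar $c$, and $\operatorname{Tr}f=c\operatorname{qdim}X=0$. ∎

## 4. Proof of (A)

Let $q=e^{\mathrm i\pi/m}$. The right side of (1) is $1-z^m$. So $\operatorname{qdim}\Lambda^m=-1$, and $\operatorname{qdim}\Lambda^k=0$ for $0<k<m$.

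**Only two states survive.** Call $\mathbf k$ *extreme* if all its entries are $0$ or $m$. In that case $\Lambda^{\mathbf k}$ is a line of quantum dimension $\pm1$, and two such lines of equal degree are isomorphic.

If $\mathbf k$ is not extreme, let $k_i$ be its first entry outside $\{0,m\}$. Lemma 1 applies to $X=\Lambda^{k_1}\otimes\dots\otimes\Lambda^{k_i}$. It shows that $\mathbf k$ contributes nothing to $Z$. It also shows that a morphism between extreme lines is zero if it factors through $\Lambda^{\mathbf k}$.

Consequently, keeping only the extreme blocks of endomorphisms of $V^{\otimes n}$ respects products and inverses, and leaves $Z$ unchanged. Let $\widehat R$ be the resulting $4\times4$ part of $R$.

**The matrix $\widehat R$.** We claim that, for $v\in\Lambda^k$ and $w\in\Lambda^l$, the component of $R(v\otimes w)$ in $V\otimes1$ is $p_{k,l}\,vw\otimes1$, where

$$p_{k,l}=s^{-l}t^{-k}q^{-2kl}\prod_{j=0}^{k-1}(s-s^{-1}q^{-2j}).$$

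By (2), this component is the unique morphism $p:V\otimes V\to V$ with $p(1\otimes w)=s^{-l}w$ and $p(D_tz)=s\,p(z)x_0$. The stated map has these properties, because $x_0\,\kappa(w)=q^{2l}wx_0$ and $p_{k,l+1}+tq^{2l}p_{k+1,l}=s\,p_{k,l}$. This proves the claim.

In particular, $p_{m,0}=t^{-m}(s^m-s^{-m})$. With $e=x_{m-1}\cdots x_0$, equations (2) and (3) give the remaining entries:

$$\begin{aligned}
\widehat R(1\otimes1)&=1\otimes1,&\widehat R(e\otimes1)&=t^{-m}(s^m-s^{-m})\,e\otimes1+t^{-m}\,1\otimes e,\\
\widehat R(1\otimes e)&=s^{-m}\,e\otimes1,\quad&\widehat R(e\otimes e)&=-(st)^{-m}\,e\otimes e .
\end{aligned}$$

Thus $\widehat R$ is the map induced on the ordinary exterior algebra $\bigwedge\mathbb C^2$ by $G(s^m,t^m)$, where

$$G(s,t)=\begin{pmatrix}t^{-1}(s-s^{-1})&s^{-1}\\ t^{-1}&0\end{pmatrix}.$$

It follows that $\widehat R(\beta)$ is induced on $\bigwedge\mathbb C^n$ by the $n\times n$ matrix $G(\beta)$, evaluated at the $m$th powers of the labels. So $Z$ is the alternating sum of the principal minors that avoid the index $1$:

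$$Z=\det{}'\bigl(1-G(\beta)\bigr)\big|_{q_i\mapsto q_i^m}.\tag{5}$$

Here $\det'$ is the determinant with the first row and column deleted.

**Comparison with $\nabla$.** Hartley's definition of the Conway function ([H, (2.3)–(2.4)], recalled in [Ja, §3]) reads as follows for a closed braid:

$$\nabla_L(q_1,\dots,q_r)=\frac{u\,\det'(1-A(\beta))}{t_1-t_1^{-1}},\qquad A(s,t)=\begin{pmatrix}s^{-2}(t^2-1)&s^{-2}\\1&0\end{pmatrix}.\tag{6}$$

Here $A$ is the Fox Jacobian of the outgoing arcs of a positive crossing with respect to the incoming arcs, with meridians sent to the squares of the labels. Eliminating interior arcs turns Hartley's minor into $\det'(1-A(\beta))$ times the squared label of the upper strand at each positive crossing. His normalization divides by the label of the upper strand at every crossing, by $t_1\cdots t_n$, and by $1-t_1^{-2}$. This gives (6). The version with reduced matrices is [CE, Theorem 1.1].

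At each level of the braid, rescale the $i$th coordinate by $t_1\cdots t_i(t_i^2-1)$, using the labels at that level. For generic labels this turns $G$ into $A$. The rescalings at the top and bottom agree, so $\det'(1-G(\beta))=\det'(1-A(\beta))$.

The denominator of (4) is $\mathrm i^{\,m-1}(t_1^m-t_1^{-m})$. So (4), (5) and (6) give (A). ∎

## 5. Proof of (B) and (C)

Let $q=\xi^{-1}$ and $\omega=q^2$. The right side of (1) is now $(1-z^N)/(1-\omega z)$. Hence

$$\operatorname{qdim}\Lambda^k=\omega^k\quad(0\le k\le m),\qquad\operatorname{qdim}S=(\operatorname{qdim}W)^2-\operatorname{qdim}\Lambda^2=0 .$$

Since $q+q^{-1}\neq0$, the object $S$ is generated by $x_0\otimes x_0$. So Lemma 1 applies to $X=S$.

### 5.1. The trace is multiplicative

Let $T$ be Jimbo's Hecke matrix [Ji] on $W\otimes W$, scaled so that, for $i<j$,

$$\begin{gathered}T(x_i\otimes x_i)=-x_i\otimes x_i,\qquad T(x_j\otimes x_i)=-q\,x_i\otimes x_j,\\ T(x_i\otimes x_j)=-q\,x_j\otimes x_i+(\omega-1)\,x_i\otimes x_j .\end{gathered}$$

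It is a morphism satisfying the braid relation and $(T-\omega)(T+1)=0$. The formulas show that $T-\omega$ has image $S$, and that $T(x\otimes x_0)=x_0\otimes\kappa x$. Write $T_i$ for $T$ acting on factors $i$ and $i+1$.

**Lemma 2.** *The function $\chi(f)=\omega^{-d}\operatorname{Tr}f$ is an algebra homomorphism from the morphisms $W^{\otimes d}\to W^{\otimes d}$ to $\mathbb C$, and $\chi(T_i)=\omega$.*

*Proof.* Clearly $\chi(1)=1$ and $\chi(f\otimes g)=\chi(f)\chi(g)$.

The map $f(T_1-\omega)$ factors through $S\otimes W^{\otimes(d-2)}$, so Lemma 1 gives $\chi(fT_1)=\omega\chi(f)$. Each $T_i$ is conjugate to $T_1$ by a braid, so $\chi(fT_i)=\omega\chi(f)$ for all $f$ and $i$. By cyclicity, every product $B$ of the $T_i$ satisfies

$$\chi(gBfB^{-1})=\chi(gf).\tag{7}$$

For any object $Y$, the subspace $Y\otimes x_0$ generates $Y\otimes W$, since

$$z\otimes x_j=F_j(z\otimes x_{j-1})-q\,F_jz\otimes x_{j-1}.$$

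Now $T_1\cdots T_d(z\otimes x_0)=x_0\otimes\kappa z$ for $z\in W^{\otimes d}$, and $f$ commutes with $\kappa$. So the identity

$$T_1\cdots T_d\,(f\otimes1_W)=(1_W\otimes f)\,T_1\cdots T_d$$

holds on $W^{\otimes d}\otimes x_0$, and hence everywhere. Applying it $d$ times gives $1\otimes f=B(f\otimes1)B^{-1}$ on $W^{\otimes d}\otimes W^{\otimes d}$, for a product $B$ of the $T_i$. By (7),

$$\chi(g)\chi(f)=\chi\bigl((g\otimes1)B(f\otimes1)B^{-1}\bigr)=\chi(gf\otimes1)=\chi(gf).\qquad∎$$

### 5.2. Replacing each block by a number

Let $\pi_k:W^{\otimes k}\to\Lambda^k$ be the quotient map. Its kernel is $\sum_i\operatorname{im}(T_i-\omega)$. For $k\le m$, consider the usual Hecke symmetrizer

$$e_k=\frac{\sum_{\sigma\in\mathfrak S_k}T_\sigma}{\prod_{i=1}^k(1+\omega+\dots+\omega^{i-1})}.$$

Its denominator equals $\sum_\sigma\omega^{\operatorname{length}(\sigma)}$ and is nonzero because $k<N$. It satisfies $e_kT_i=\omega e_k$, $\pi_ke_k=\pi_k$ and $\chi(e_k)=1$. Therefore $e_k=\iota_k\pi_k$ for a morphism $\iota_k$ with $\pi_k\iota_k=1$. Let $\pi_{\mathbf k}$ and $\iota_{\mathbf k}$ denote tensor products of these maps.

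For a morphism $f:\Lambda^{\mathbf k}\to\Lambda^{\mathbf l}$ with $|\mathbf k|=|\mathbf l|$, define the number

$$\bar f=\chi(\iota_{\mathbf l}\,f\,\pi_{\mathbf k}).$$

Morphisms between different total degrees are zero, and for them we put $\bar f=0$. Lemma 2 and cyclicity give

$$\overline{fg}=\bar f\,\bar g,\qquad\overline{f\otimes g}=\bar f\,\bar g,\qquad\bar1=1,\qquad\operatorname{Tr}f=\omega^{|\mathbf k|}\bar f\ \text{ if }\mathbf k=\mathbf l.$$

Apply the bar block by block to morphisms between tensor products of copies of $V$ and $W=\Lambda^1$. This operation respects composition and tensor products. It replaces $W$ by $\mathbb C$, and $V$ by $\bar V=\mathbb C[y]/(y^N)$, where $y^k$ stands for $\Lambda^k$. In particular,

$$Z=\sum_{\mathbf k:\ k_1=0}\omega^{|\mathbf k|}\,\bar R(\beta)_{\mathbf k\mathbf k}.\tag{8}$$

To find $\bar R$, define a morphism $\mathcal D_t:V\otimes V\otimes W\to V\otimes V$ on $\Lambda^k\otimes\Lambda^l\otimes W$ by

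$$\mathcal D_t=\bigl(\pi_{(k,l+1)}+t\,\pi_{(k+1,l)}\,T_{k+1}\cdots T_{k+l}\bigr)\,\iota_{(k,l,1)},$$

where $\pi_{m+1}=0$. Then $\mathcal D_t(z\otimes x_0)=D_tz$. By (2), the identity $R\,\mathcal D_t=\mathcal D_s(R\otimes1)$ holds on $V\otimes V\otimes x_0$, and hence everywhere. Taking bars gives

$$\begin{gathered}\bar R\,\bar{\mathcal D}_t=\bar{\mathcal D}_s\bar R,\qquad\bar R(1\otimes y^l)=s^{-l}\,y^l\otimes1,\\ \bar{\mathcal D}_t(y^k\otimes y^l)=y^k\otimes y^{l+1}+t\,\omega^l\,y^{k+1}\otimes y^l.\end{gathered}\tag{9}$$

These equations determine $\bar R(y^k\otimes y^l)$ by induction on $k$.

The $N$-dimensional $U_\xi\mathfrak{sl}(2)$-module of highest weight $\lambda$ is $\bar V$, with $F$ acting as multiplication by $y$ and $Ky^k=\xi^{\lambda-2k}y^k=\xi^\lambda\omega^ky^k$. Take two highest weights $\lambda,\lambda'$, and put $s=\xi^\lambda$ and $t=\xi^{\lambda'}$. The coproduct $F\otimes K+1\otimes F$ acts as $\bar{\mathcal D}_t$. The braiding commutes with the action of $F$ and sends $1\otimes y^l$ to $\xi^{\lambda(\lambda'-2l)/2}\,y^l\otimes1$. After division by $\xi^{\lambda\lambda'/2}$, it therefore satisfies (9). We conclude that

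$$\xi^{\lambda\lambda'/2}\,\bar R(\xi^\lambda,\xi^{\lambda'})\ \text{ is the braiding of }U_\xi\mathfrak{sl}(2).\tag{10}$$

It remains to compare normalizations.

### 5.3. The ADO invariant

The invariant $ADO_N$ (see [Mu], [GPT, §6.3] and [GP, §4]) is the product of three factors:

* the framing factor $\xi^{-\sum\ell_{ij}\lambda_i(\lambda_j+2-2N)/2}$;
* the modified dimension $\prod_{j=0}^{N-2}(\xi^{\lambda-j}-\xi^{j-\lambda})^{-1}$, where $\lambda$ is the weight of the first strand;
* the scalar obtained from the braiding (10) by closing the other strands with the pivot $K^{1-N}$.

Other customary normalizations of the modified dimension differ by a constant depending only on $N$.

On a strand labelled $t=\xi^\lambda$, the pivot acts on $y^k$ by $t^{-m}\omega^k$. By (8) and (10), the first and third factors multiply to $u^mZ$. The second is the reciprocal of the denominator of (4). This proves (C). ∎

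### 5.4. Kashaev's invariant

Murakami and Murakami [MM, Theorem 4.9] proved that $\langle L\rangle_N$ is the following value of the colored Jones polynomial. Color every strand with the $U_\xi\mathfrak{sl}(2)$-module of highest weight $m=N-1$. Divide the braiding by the twist $\xi^{m(m+2)/2}$. Close all strands but the first with the pivot $K$, and take the resulting scalar.

Let $w$ be the writhe of $\beta$, and write $Z(t)$ for $Z$ with all labels equal to $t$. Here $t=\xi^m$, which equals both $q^{-m}$ and $-q$. By (10), the divided braiding is $t^{-1}\bar R(t,t)$, and the pivot acts on $y^k$ by $t\omega^k$. So (8) gives

$$\langle L\rangle_N=t^{\,n-1-w}Z(t)=q^{m(w-n+1)}Z(-q).$$

The function $Z(t)$ is even. Indeed, let $Py^k=(-1)^ky^k$. By (9), conjugation by either $P\otimes1$ or $1\otimes P$ turns $\bar R(t,t)$ into $\bar R(-t,-t)$. So changing the sign of $t$ conjugates $\bar R(\beta)$ by the diagonal matrix $1\otimes P\otimes1\otimes P\otimes\cdots$, which does not affect (8).

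When all labels equal $q$, we have $u=q^{w-n+1}$. Hence

$$\langle L\rangle_N=u^mZ(q)=LG(\xi,\xi^{-1}).$$

At these labels the denominator of (4) is

$$\prod_{j=1}^{m}(q^j-q^{-j})=\mathrm i^{-m}\prod_{j=1}^{N-1}2\sin\frac{j\pi}{N}=N\,\mathrm i^{-m}.$$

This proves (B). ∎
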